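\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The primitive solutions to $x^3+y^9=z^2$ by classical descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, free of machine computation, of Bruin's theorem on the
coprime integer solutions of $x^3+y^9=z^2$. When $3\nmid z$, the equation
reduces to two theorems of Euler on sums of cubes. When $3\mid z$,
factorisation in $\ZZ[\sqrt3]$ leads to three systems of equations, all built
from one binary cubic form. Quadratic reciprocity excludes one of the systems,
and a single infinite descent solves the other two.
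\end{abstract}
\maketitle

\section{Introduction}

An integer solution of $x^p+y^q=z^r$ is called \emph{primitive} if
$\gcd(x,y,z)=1$. Darmon and Granville (\cite{DG}) proved that for fixed
exponents with $1/p+1/q+1/r<1$ the primitive solutions are finite in number.
Listing them tends to be hardest when non-obvious solutions exist. This happens
for $x^3+y^9=z^2$, on account of $2^3+1=3^2$ and $7^3+13^2=2^9$.

That equation was solved by Bruin (\cite{bruin:239}). Starting from Mordell's
parametrisation of $x^3+v^3=z^2$, he constructs several hundred curves of genus
$10$, of which $30$ survive a $3$-adic test. Rank computations over $\QQ$
dispose of $22$ of them. The other eight require $2$-descents on six elliptic
curves of positive rank over a quartic field, followed by the elliptic Chabauty
method of \cite{bruin:crelle} at primes over $11$ and $31$. These steps are
carried out by computer. We know of no other proof in the literature.

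For the related equations $x^3+y^{3n}=z^2$, Bennett, Chen, Dahmen and Yazdani
(\cite{BCDY}) treat primes $n\equiv1\pmod 8$ by modular methods, and Siksek and
Stoll (\cite{SS}) treat $n=5$. The latter paper is the closest to ours. It
factors Mordell's quartic forms over $\QQ(\sqrt3)$ and then computes with the
resulting curves of genus $2$ and $4$. We borrow this factorisation, and show
that for $n=3$ everything that follows it can be done by hand. We need no rank
computations and no form of Chabauty's method. Apart from first facts about
algebraic integers, we quote only quadratic reciprocity and Euler's results on
$a^3+b^3=c^3$ and $a^3+b^3=2c^3$.

\begin{theorem}[Bruin]\label{thrm:main}
Integers $x,y,z$ with $\gcd(x,y,z)=1$ satisfy $x^3+y^9=z^2$ if and only if
$$(x,y,z)\in\{\pm(1,-1,0),\ (0,1,\pm1),\ (1,0,\pm1),\ (2,1,\pm3),\
(-7,2,\pm13)\}.$$
\end{theorem}

In the arXiv version of \cite{bruin:239}, the entry $\pm(1,-1,0)$ is misprinted
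as $(1,1,0)$.

\section{Parametrising equations for $x^3+y^9=z^2$}

Throughout, $\omega=(-1+i\sqrt3)/2$ and $\eps=2+\sqrt3$. The rings
$\ZZ[\omega]$ and $\ZZ[\sqrt3]$ have unique factorisation, and their units are
$\pm\omega^j$ and $\pm\eps^k$ respectively.

The first lemma is Mordell's parametrisation (\cite[Chapter 25]{mordell}),
specialised to our equation. We include a proof because we need the exact
conditions at $2$ and $3$.

\begin{lemma}\label{lemma:mordell}
Let $(x,y,z)$ be a primitive solution to $x^3+y^9=z^2$.
\begin{enumerate}
\item[(a)] If $3\nmid z$, there are coprime integers $s,t$, with $s$ odd, such
that
$$\{x,y^3\}=\{s(s^3+8t^3),\ 4t(t^3-s^3)\}.$$
\item[(b)] If $3\mid z$, then $\gcd(y,6)=1$ and there are integers $s,t$ with
$\gcd(s,3t)=1$ and a pair $(e,\sigma)\in\{(1,1),(1,-1),(2,1)\}$ such that
\begin{equation}\label{eq:quartic}
e^2(x+y^3)=12s^2t^2,\qquad \sigma e^2y^3=(s^2+3\sigma t^2)^2-12t^4.
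\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The integers $x,y,z$ are pairwise coprime. We have $z^2=(x+y^3)N$, where
$N=(x+y^3)^2-3xy^3$ is positive and odd, and $\gcd(x+y^3,N)$ divides $3$.

(a) Here $x+y^3=a^2$ with $3\nmid a$, and $N$ is a square prime to $3$. The
factors $x+\omega y^3$ and $x+\omega^2y^3$ of $N$ are coprime, so
$x+\omega y^3=\pm\beta^2$ with $\beta\in\ZZ[\omega]$. Reduction modulo
$1-\omega$ shows that the sign is $+$. Choose the sign of $a$ so that
$a\equiv\beta\pmod{1-\omega}$. As $1+\omega+\omega^2=0$, we can then write
$\beta=p+q\omega+r\omega^2$ with integers satisfying $p+q+r=a$. The polynomials
$(p+qX+rX^2)^2$ and $x+y^3X$ agree at $1,\omega,\omega^2$, so they are congruent
modulo $X^3-1$. This means that
$$x=p^2+2qr,\qquad y^3=r^2+2pq,\qquad q^2=-2pr.$$
A prime dividing $p$ and $r$ would divide $q$, $x$ and $y$, so $\gcd(p,r)=1$.
After negating $p,q,r$ if necessary, the last equation gives
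$\{p,r\}=\{s^2,-2t^2\}$ and $q=-2st$, with $\gcd(s,2t)=1$. Substitution gives
the claim.

(b) Here $3\mid x+y^3$ and $3\nmid xy$, so $3$ divides $N$ exactly once. Hence
$x+y^3=3a^2$ and $N=3b^2$, with $b$ positive and odd. Put $c=x-y^3$. From
$N=c^2+xy^3$ we get $\gcd(b,c)=1$, and from $4N=(x+y^3)^2+3c^2$ we get
$$(2b-c)(2b+c)=3a^4.$$
If $a$ is odd, then so are both factors, and we put $e=2$. If $a$ is even, then
$y$ is odd and $c=3a^2-2y^3\equiv2\pmod4$, so both factors are multiples of $4$,
and we put $e=1$. In either case the numbers $e^2(2b\pm c)/4$ are coprime
non-negative integers with product $3(ea/2)^4$. They are therefore $s^4$ and
$3t^4$ in some order, with $\gcd(s,3t)=1$. Thus $e^2a^2=4s^2t^2$ and
$e^2c=-2\sigma(s^4-3t^4)$ for some sign $\sigma$, and (\ref{eq:quartic}) follows
from $2y^3=3a^2-c$.

If $e=2$, then $s,t$ are odd and
$\sigma y^3=\bigl((s^2+3\sigma t^2)/2\bigr)^2-3t^4$. For $\sigma=-1$ this is $2$
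modulo $4$, which no cube is. So $\sigma=1$, and the same formula shows that $y$
is odd.
\end{proof}

We now factor the quartic in (\ref{eq:quartic}) over $\ZZ[\sqrt3]$, as in
\cite{SS}. The outcome can be expressed in terms of the cubic form
$g(m,n)=m^3+6m^2n+9mn^2+6n^3$, which satisfies
\begin{equation}\label{eq:g}
g(m,n)=m(m+3n)^2+6n^3=(m+4n)(m+n)^2+2n^3.
\end{equation}

\begin{lemma}\label{lemma:systems}
In the situation of Lemma~\ref{lemma:mordell}(b), there are coprime integers
$u,v$ of opposite parity, with $3\nmid u$, that satisfy one of the following
systems.
$$\begin{array}{rll}
1:&\quad 2\sigma t^2=3ev(u^2+v^2),&\quad 6s^2=e\,g(-3v,u),\\[2pt]
2:&\quad 2\sigma t^2=e\,g(u,v),&\quad 2s^2=eu(u^2+9v^2),\\[2pt]
3:&\quad 2t^2=g(u,-v),&\quad 6s^2=g(6v-3u,2u-3v).
\end{array}$$
\end{lemma}

\begin{proof}
By (\ref{eq:quartic}), the number
$\alpha=(s^2+3\sigma t^2+2\sigma t^2\sqrt3)/e$ lies in $\ZZ[\sqrt3]$ and has
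norm $\sigma y^3$, which is prime to $6$. A prime dividing both $\alpha$ and its
conjugate would therefore divide $t$ and $s$, which is impossible. Hence
$$\alpha=\eps^k(u+v\sqrt3)^3,\qquad k\in\{0,1,-1\},$$
with $u,v$ coprime integers. Since $u^2-3v^2=\sigma y$ is prime to $6$, they
have opposite parity and $3\nmid u$. Write $(u+v\sqrt3)^3=A+B\sqrt3$, so that
$A=u(u^2+9v^2)$ and $B=3v(u^2+v^2)$. Comparing coefficients, we find
$$\begin{array}{r|l|l}
k&2\sigma t^2/e&6s^2/e\\
\hline
0&B&6A-9B=g(-3v,u)\\
1&A+2B=g(u,v)&3A\\
-1&2B-A=-g(u,-v)&21A-36B=g(6v-3u,2u-3v).
\end{array}$$
The first two rows are systems 1 and 2. In the last row
$2\sigma t^2\equiv-eA\equiv-2s^2\pmod3$, because $3\mid B$. As $3\nmid s$, this
forces $\sigma=-1$. Then $e=1$ and we have system 3.
\end{proof}

\section{Square values of the parametrising forms}

Systems 1 and 2 will lead to points on quadratic twists of the genus $1$ curve
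$r^2=m\,g(m,n)$ by $\pm1$ and $\pm3$. We treat all these twists at once by
working over $K=\QQ(i,\sqrt3)$, the field of twelfth roots of unity.

The ring of integers of $K$ is $R=\ZZ[i,\omega]$. Its discriminant is $144$, so
the Minkowski bound is less than $2$ and $R$ has unique factorisation. The only
primes over $2$ and $3$ are $\pi=1+i$ and $\lambda=\sqrt3$. Both have
ramification index $2$, and their residue fields are $\FF_4=\ZZ[\omega]/(2)$ and
$\FF_9=\ZZ[i]/(3)$. Since $(\eps-1)^2=2\eps$, we have $\eps\equiv1\pmod\pi$. We
need three facts about cubes in $R$.

\begin{enumerate}
\item[(C1)] \emph{If $a^3\equiv b^3\pmod\lambda$, then $a\equiv b\pmod\lambda$
and $a^3\equiv b^3\pmod{\lambda^3}$.} Both assertions follow from
$a^3-b^3=(a-b)^3+3ab(a-b)$.
\item[(C2)] \emph{In $R/3R=\FF_9\oplus\FF_9\lambda$, every cube lies in
$\FF_9$.} Indeed, $(a+b\lambda)^3\equiv a^3\pmod 3$.
\item[(C3)] \emph{The nine units $\omega^j\eps^k$ with $j,k\in\{0,\pm1\}$
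represent $R^*/R^{*3}$, and among them only $1$ is a cube modulo $3$.} For we
have $\omega\equiv1-i\lambda$ and $-\eps\equiv1-\lambda$ modulo $3$, so
$\omega^j\eps^k\equiv\pm(1-(k+ji)\lambda)$. By (C2), this is a cube only for
$j=k=0$. Thus $\omega$ and $\eps$ are independent in $R^*/R^{*3}$, a group of
order $9$ by Dirichlet's unit theorem.
\end{enumerate}

\begin{lemma}\label{lemma:descent}
Let $\kappa\in\{\frac32,-\frac12\}$. There are no $\xi_1,\xi_2,\xi_3,w\in K^*$
with
$$\xi_1+\xi_2+\xi_3=3w,\qquad \xi_1\xi_2\xi_3=\kappa w^3.$$
\end{lemma}

\begin{proof}
Suppose otherwise, and write $P=\xi_1\xi_2\xi_3$. By homogeneity there are
solutions with all $\xi_j\in R$. Among these, allowing both values of $\kappa$,
take one for which $\ord_\lambda P$ is minimal and the $\xi_j$ have no common
prime factor. We have $(\xi_1+\xi_2+\xi_3)^3=18P$ or $-54P$, so every prime
factor of $P$ divides $\xi_1+\xi_2+\xi_3$. It follows that the $\xi_j$ are
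pairwise coprime.

\smallskip
\emph{Step 1: extracting cubes.} Since
$\ord_\pi P\equiv\ord_\pi\kappa\not\equiv0\pmod3$, we may assume that
$\pi\mid\xi_3$. Likewise $\ord_\lambda P$ is $2$ modulo $3$ if $\kappa=\frac32$
and $0$ modulo $3$ if $\kappa=-\frac12$. In particular, if $\lambda\mid\xi_j$
then $3\mid\xi_j$. If $\kappa=\frac32$ and $\lambda\nmid\xi_3$, we may assume
that $3\mid\xi_2$, and we put $\delta=3$. In all other cases we put $\delta=1$.

Now $\xi_1$, $\xi_2/\delta$ and $\delta\xi_3/\kappa$ are pairwise coprime
elements of $R$ with product $w^3$, so each is a unit times a cube. After
scaling the solution by a unit, we have $\delta\xi_3/\kappa=c^3$ and
$\xi_1=\mu a^3$, where $a,c\in R$ and $\mu=\omega^j\eps^k$ is one of the units
in (C3). Put $b=w/(ac)$. Then $b^3=\mu\xi_2/\delta$, so $b\in R$, and the
equation $\xi_1+\xi_2+\xi_3=3w$ reads
\begin{equation}\label{eq:cubic}
\mu a^3+\delta\mu^{-1}b^3+\frac{\kappa}{\delta}c^3=3abc.
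\end{equation}

\emph{Step 2: $\mu=1$.} Suppose that $\lambda\mid P$. Then one term on the left
of (\ref{eq:cubic}) is divisible by $3$. The other two are prime to $\lambda$,
their sum is $0$ modulo $3$, and their rational coefficients are $\pm1$ modulo
$3$. So $\mu$ or $\mu^2$ is a cube modulo $3$. In either case $\mu$ is, and
$\mu=1$ by (C3).

Suppose that $\lambda\nmid P$. Then $\kappa=-\frac12$, $\delta=1$ and
$\lambda\nmid abc$. As $\pi\mid\xi_3$, we have
$\xi_1\equiv\xi_2\not\equiv0\pmod\pi$. The only non-zero cube in $\FF_4$ is $1$,
so $\omega^j\equiv\omega^{-j}\pmod\pi$ and $j=0$. If $k\ne0$, then
$\mu=2\pm\lambda$ and (\ref{eq:cubic}) becomes
$$2(a^3+b^3)-\tfrac12c^3\pm\lambda(a^3-b^3)=3abc.$$
By (C2), this gives $b^3\equiv a^3$ and $c^3\equiv(2a)^3$ modulo $3$. By (C1),
both congruences hold modulo $\lambda^3$. So $\lambda^3$ divides the left-hand
side, contrary to $\lambda\nmid abc$. Again $\mu=1$.

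\smallskip
\emph{Step 3: $\delta=1$.} Otherwise $a^3+3b^3+\frac12c^3=3abc$ with
$\lambda\nmid a$. Then $c^3\equiv a^3\pmod\lambda$, and (C1) gives
$\frac32a^3+3b^3\equiv3a^2b\pmod{\lambda^3}$. Dividing by $3a^3$, we see that
$b/a$ reduces to a root of $X^3-X-1$ in $\FF_9$. But this cubic is irreducible
over $\FF_3$, so it has no root in $\FF_9$.

\smallskip
\emph{Step 4: a smaller solution.} We are left with $a^3+b^3+\kappa c^3=3abc$.
For $j=1,2,3$ put $\xi_j'=\omega^ja+\omega^{-j}b+c$. Then
$$\xi_1'+\xi_2'+\xi_3'=3c,\qquad
\xi_1'\xi_2'\xi_3'=a^3+b^3+c^3-3abc=(1-\kappa)c^3.$$
This is a new solution, because $c\neq0$ and $\kappa\mapsto1-\kappa$ exchanges
$\frac32$ and $-\frac12$. Let $d=\ord_\lambda c$. If $\kappa=\frac32$, the new
product has order $3d$ at $\lambda$, whereas $\ord_\lambda P\geq3d+2$. If
$\kappa=-\frac12$, the new product has order $3d+2>0$. The $\xi_j'$ are
congruent to each other modulo $\lambda$, so all three are divisible by
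$\lambda$. Dividing the new solution by $\lambda$ lowers the order to $3d-1$,
whereas $\ord_\lambda P\geq3d$. Both cases contradict minimality.
\end{proof}

\begin{lemma}\label{lemma:twists}
Let $m,n$ be integers such that $m\,g(m,n)$ is $\pm1$ or $\pm3$ times a rational
square. Then $mn=0$.
\end{lemma}

\begin{proof}
By (\ref{eq:g}), there is an $r\in K$ with $r^2=m^2(m+3n)^2+6mn^3$. The numbers
$$m(m+3n)+r,\qquad m(m+3n)-r,\qquad -2m^2$$
have sum $3(2mn)$ and product $\frac32(2mn)^3$. By Lemma~\ref{lemma:descent},
$mn=0$.
\end{proof}

For system 3 we use quadratic reciprocity instead of descent.

\begin{lemma}\label{lemma:jacobi}
Let $m,n$ be coprime integers with $m\equiv2\pmod4$. Then $g(m,n)$ is not of the
form $2r^2$ or $6r^2$ with $r\in\ZZ$.
\end{lemma}

\begin{proof}
For odd $b$, we write $\jac ab$ for the Jacobi symbol of $a$ modulo $|b|$. If
$a,b$ are odd, coprime and not both negative, and if $4\mid a+b$, then quadratic
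reciprocity gives $\jac ab=\jac ba$.

Suppose that $g(m,n)=2r^2$ or $6r^2$. If $n<0$, then
$(m+4n)(m+n)^2=g(m,n)-2n^3>0$, so $m+4n$, $m+3n$ and $m+n$ are all positive.
Hence the sign condition holds each time we use reciprocity below. The condition
modulo $4$ holds because $m\equiv2\pmod4$ and $n$ is odd. To begin with,
\begin{equation}\label{eq:flip}
\jac{n}{m+n}=\jac{m+n}{n}=\jac mn.
\end{equation}

Let $g(m,n)=2r^2$. Then $3\nmid m$, since otherwise $3$ would divide $g(m,n)$
exactly once. So $m\equiv g(m,n)\equiv2\pmod3$. By (\ref{eq:g}) we have
$r^2\equiv n^3\pmod{m+n}$ and $r^2\equiv3n^3\pmod{m+3n}$. The first congruence
and (\ref{eq:flip}) give $\jac mn=1$. The second then gives the contradiction
$$1=\jac{3n}{m+3n}=\jac{m+3n}{3n}=\jac m3\jac mn=-1.$$

Let $g(m,n)=6r^2$. Then $m=3l$ with $l\equiv2\pmod4$, and $3\nmid n$. By
(\ref{eq:g}) we have $2r^2=9l(l+n)^2+2n^3$, so
$$1=\jac{n}{l+n}=\jac{l+n}{n}=\jac ln.$$
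We also have $3r^2\equiv n^3\pmod{m+n}$, so by (\ref{eq:flip})
$$\jac{3}{m+n}=\jac{n}{m+n}=\jac{3l}{n}=\jac3n.$$
Hence $\jac{3}{n(m+n)}=1$. But $n(m+n)$ is $1$ modulo $3$ and $3$ modulo $4$, so
it is $7$ modulo $12$, and this symbol equals $-1$.
\end{proof}

\section{Proof of Theorem~\ref{thrm:main}}

We use the following classical result. Complete proofs can be found in the
corollaries to Theorems 1.3 and 1.5 of \cite{monsky}.

\begin{theorem}[Euler, {\cite[Part II, Section II, Chapter 15]{euler}}]
\label{thrm:euler}
Let $a,b,c\in\ZZ$. If $a^3+b^3=c^3$, then $abc=0$. If $a^3+b^3=2c^3$, then
$a=\pm b$.
\end{theorem}

Substitution shows that the triples in Theorem~\ref{thrm:main} are primitive
solutions. Conversely, let $(x,y,z)$ be a primitive solution. It is enough to
determine $(x,y)$.

\smallskip
Suppose first that $3\nmid z$, and take $s,t$ as in
Lemma~\ref{lemma:mordell}(a). Recall that $s$ is odd and prime to $t$.

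If $y^3=s(s^3+8t^3)$, then the two factors are coprime, so the odd number
$s^3+(2t)^3$ is a cube. By Theorem~\ref{thrm:euler} we have $t=0$, and
$(x,y)=(0,1)$.

If $y^3=4t(t^3-s^3)$ with $t$ even, then the odd number $t^3-s^3$ is prime to
$4t$, so it is a cube. Again $t=0$, and now $(x,y)=(1,0)$.

If $y^3=4t(t^3-s^3)$ with $t$ odd, then $4(t^3-s^3)$ is prime to $t$, so it is a
cube. Thus $t^3-s^3$ is twice a cube, and Theorem~\ref{thrm:euler} gives
$t=\pm s$, so $s,t\in\{\pm1\}$. For $t=s$ we get $(x,y)=(9,0)$, which is not
primitive. For $t=-s$ we get $(x,y)=(-7,2)$.

\smallskip
Now suppose that $3\mid z$, and take $u,v$ as in Lemma~\ref{lemma:systems}. Note
that $u\ne0$, because $3\nmid u$.

\emph{System 1.} Suppose that $v\neq0$. The number $u^2+v^2$ is prime to $6v$,
so the first equation shows that it is a square, say $h^2$. Multiplying the two
equations, we obtain
$$-3v\,g(-3v,u)=-3\sigma\left(\frac{2st}{eh}\right)^2,$$
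contrary to Lemma~\ref{lemma:twists}. So $v=0$ and hence $t=0$. By
(\ref{eq:quartic}) we have $x+y^3=0$, that is, $(x,y)=\pm(1,-1)$.

\emph{System 2.} The number $u^2+9v^2$ is prime to $2u$, so the second equation
shows that it is a square, say $h^2$. Multiplying the two equations, we obtain
$$u\,g(u,v)=\sigma\left(\frac{2st}{eh}\right)^2.$$
By Lemma~\ref{lemma:twists} we have $v=0$, so $u=\pm1$. The system now reads
$2\sigma t^2=2s^2=eu$, whence $e=2$ and $\sigma=s^2=t^2=1$. By
(\ref{eq:quartic}) we have $(x,y)=(2,1)$.

\emph{System 3.} The first equation shows that $u$ is even, so $v$ is odd.
Therefore one of $u$ and $6v-3u$ is $2$ modulo $4$. The pair $(u,-v)$ is
coprime. So is the pair $(6v-3u,2u-3v)$, since it arises from $(u,v)$ by a
substitution of determinant $-3$ and its second entry is prime to $3$. One of
the two equations thus contradicts Lemma~\ref{lemma:jacobi}, and this system
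does not occur.

This completes the proof of Theorem~\ref{thrm:main}.\qed

\section{Acknowledgements}

The theorem, and the use of Mordell's parametrisation to attack it, are due to
Bruin. Besides the factorisation over $\QQ(\sqrt3)$, the device of splitting off
a square factor to reach a curve of smaller genus appears, for exponent $15$, in
the paper of Siksek and Stoll, who also exclude one of their cases by quadratic
residues. The proof of Lemma~\ref{lemma:descent} is an explicit descent by
$3$-isogeny for the elliptic curve $Y^2=X^3+9X-18$ over $K$. It follows the
classical pattern of Euler, Kummer and Sylvester. Monsky (\cite{monsky})
presents that pattern in terms of triples with prescribed sum and product, and
our formulation is modelled on his. The cubics
$(\xi_1+\xi_2+\xi_3)^3=n\xi_1\xi_2\xi_3$ were studied over $\QQ$ by Bremner and
Guy (\cite{BG}).

\end{document}
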